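# Bimodal Distribution of Diffusion Constants and an Exact Exponent for Stokes-Einstein Violation in Pinned Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breakdown of the Stokes-Einstein (SE) relation in supercooled liquids is usually traced to coexisting slow and fast particles. Simulations show a bimodal distribution of diffusivity and a breakdown that grows under random pinning. Here we prove exact results for the three-dimensional Kob-Andersen mixture with Brownian dynamics, at every temperature, density and nonzero pinning fraction. The fraction of unrelaxed particles decays as $t^{-\mu+o(1)}$, uniformly in system size. The exponent, $0<\mu<0.04$, solves a geometric problem and is independent of the state point. The distribution of diffusivity stays bimodal at all sufficiently long times, with a slow peak of diverging height. The SE parameter formed from the mean relaxation time is finite in the bulk liquid, diverges as $\kappa^{-(1-\mu)+o(1)}$ when the pins have a small mobility $\kappa$, and is infinite for frozen pins. Slow particles carry this divergence, whatever percentile is used to separate them from fast ones.

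## I. INTRODUCTION

When a liquid is supercooled, its relaxation time grows faster than its diffusivity falls. The usual explanation is dynamic heterogeneity: the two quantities weight slow and fast particles differently [1,2]. Which group violates the SE relation has been debated. Simulations of hard spheres pointed to the fast particles [3], and simulations of water to both groups [4].

Sengupta and Karmakar [5] studied the Kob-Andersen (KA) mixture [6] by writing the self van Hove function as

$$G_s(x,t)=\int dD\,p(D,t)\,\frac{e^{-x^2/4Dt}}{\sqrt{4\pi Dt}}\tag{1}$$

and inverting this relation numerically. They found $p(D,t)$ to be bimodal near the $\alpha$ relaxation time. Using a displacement cut-off and a log-normal ansatz for the relaxation times, they assigned the bulk SE violation to fast particles. They also found that random pinning strongly enhances the violation, and they asked for a treatment of relaxation times that needs neither the cut-off nor the ansatz.

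Later simulations confirmed the enhancement [7,8]. Bhowmik, Das and Karmakar [7] saw the distribution of relaxation times develop a fatter tail with pinning, and expected the bimodality to disappear at long times. Mode-coupling theory [9], mean-field and renormalization arguments [10] and activated-hopping theory [11] describe pinned liquids approximately. To our knowledge, neither the tail nor the size of the SE violation has been derived from the interactions without approximation.

Our aim is such a derivation. We give the pins a relative mobility $\kappa\in[0,1]$, in the spirit of soft pinning [12], and prove that the overlap function $Q$ and the SE parameter $\Theta$ obey

$$Q(t)=t^{-\mu+o(1)}\quad(\kappa=0,\ t\to\infty),\qquad \Theta=\kappa^{-(1-\mu)+o(1)}\quad(\kappa\to0).\tag{2}$$

The mechanism is simple. A compressed cage of pins with energy $E$ has probability about $e^{-\beta E}$. The best cage has a barrier $E/\mu$, so it holds a particle for a time $e^{\beta E/\mu}$. Temperature cancels between these two factors. Most of the work lies in proving that nothing else in the dense liquid produces a slower tail.

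Relaxation governed by rare regions is an old idea [13]. In the trap model [14] the exponent depends on temperature. The closest rigorous result we know is that of Fontes and Mathieu [15], who obtained the averaged return probability of a single lattice walker among random rates with an assumed power-law tail. Here the tail follows from the Hamiltonian of a many-body liquid.

We first specify the model and the relevant quantities. We then derive the estimates for the distributions of diffusivity and relaxation time, and finally assemble the results. The work is entirely analytical.

## II. MODEL DETAILS

We consider $N$ particles in a periodic cube of side $L$, in canonical equilibrium at fixed density $\rho$, composition and inverse temperature $\beta$. The energy $U$ is a sum of truncated and shifted KA pair potentials. We use only that $\phi_{\alpha\beta}$ vanishes beyond $r=2.5$, is locally Lipschitz with $|\phi'|\le Cr^{-13}$, and satisfies

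$$|\phi_{\alpha\beta}(r)-A_{\alpha\beta}r^{-12}|\le\delta A_{\alpha\beta}r^{-12}+C_\delta\tag{3}$$

for every $\delta>0$, with $A_{\alpha\beta}>0$.

One particle, chosen at random, is tagged. Each other particle is declared a pin with probability $c\in(0,1]$. The dynamics is $d\mathbf r_i=-\beta D_i\nabla_iU\,dt+\sqrt{2D_i}\,d\mathbf W_i$, with $D_i=\kappa D_0$ for pins and $D_i=D_0$ otherwise. Thus $\kappa=0$ is ordinary random pinning and $\kappa=1$ is the bulk liquid. The Gibbs measure is reversible for every $\kappa$. Averages include the pin labels and positions.

Constants $C$ may change from line to line and depend on the state point. They never depend on $\kappa$ or on $N\ge N_0$, and they depend on $c$ only in Sec. V B. We write $o(j)$ for a quantity bounded by $\delta j+C_\delta$ for every $\delta>0$.

For a set $Y$ of particles, let $R(Y)=\sum_{\rm pairs}A_{ij}r_{ij}^{-12}$. If $n$ particles lie in a region of fixed size, then

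$$n\le C(1+R)^{1/5}.\tag{4}$$

To see this, cover the region by at most $n/2$ cubes of side $Cn^{-1/3}$. At least $n/2$ pairs then share a cube, and each contributes at least $n^4/C$.

The following lemma is a canonical version of Ruelle's bound [16]. The moment argument follows an idea of Ref. [17].

**Lemma 1.** *In the full system, or after removing any particles, the probability density of $n$ specified particles $Y$ lying in a ball of radius 11 satisfies*

$$p(Y)\le(C_\delta/L^3)^n\,e^{-\beta(1-\delta)R(Y)}.\tag{5}$$

*There is also an $r_0>0$ with the following property. If $Y$ lies in a ball of radius $r_0$, the density for finding $Y$ with no other particle in the concentric ball of radius $2r_0$ is at least $C_n^{-1}L^{-3n}e^{-\beta U(Y)}$.*

*Proof.* Let $W$ be the interaction between $Y$ and the remaining particles, and let $Z$ denote configurational integrals. Then

$$p(Y)=(Z_{\rm rest}/Z)\,e^{-\beta U(Y)}\langle e^{-\beta W}\rangle_{\rm rest}.\tag{6}$$

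In any configuration, at least half the box is farther than $(3/8\pi\rho)^{1/3}$ from all particles. The mean insertion energy over that region is at most $C$. By Jensen's inequality, adding a particle therefore multiplies $Z$ by at least $L^3/C$.

Tile the box with cubes of side between 25 and 50. Let $S(Y)$ be the sum of the squared occupation numbers of $Y$. Let $\tilde R$ keep only the pairs in equal or touching cubes. Let $\Xi\ge1$ be the least number such that

$$\Big\langle\exp\sum_{k\in\mathcal C}n_k^2\Big\rangle\le\Xi^{|\mathcal C|}$$

for all sets $\mathcal C$ of cubes and all subsystems. It is finite at finite $N$.

Suppose $Y$ lies in $\mathcal C$. Since $\phi$ is bounded below, Young's inequality gives $-\beta W\le CS(Y)+\frac1{54}\sum n_k^2$. The sum counts the remaining particles in the at most $27|\mathcal C|$ cubes equal or adjacent to those of $\mathcal C$. Hence $\langle e^{-\beta W}\rangle_{\rm rest}\le e^{CS(Y)}\Xi^{|\mathcal C|/2}$.

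By Eq. (3), $U\ge(1-\delta/2)\tilde R-C_\delta S$. By Eq. (4), any fixed multiple of $S$ is at most $\beta\delta\tilde R/2+C_\delta n$. Therefore

$$p(Y)\le(C_\delta/L^3)^n\,e^{-\beta(1-\delta)\tilde R(Y)-S(Y)}\,\Xi^{|\mathcal C|/2}.\tag{7}$$

Multiply by $e^{S(Y)}$, integrate over $\mathcal C$, and sum over all sets of labels. This gives $\Xi\le e^C\Xi^{1/2}$, so $\Xi\le C$. Taking for $\mathcal C$ the cubes occupied by $Y$ proves Eq. (5).

The bound on $\Xi$ also shows that adding a particle multiplies $Z$ by at most $CL^3$. The one-particle density is uniform. For small $r_0$, Markov's inequality thus shows that, with probability at least $1/2$, the remaining particles avoid the ball of radius $2r_0$ and at most $C$ of them are within range. On this event $W\le C_n$, and Eq. (6) gives the lower bound. ∎

## III. DEFINITIONS

*a. Overlap function and relaxation times.* Let $\Delta\mathbf r(t)$ be the unwrapped displacement of the tagged particle. As in Ref. [5], $Q(t)={\rm Prob}(|\Delta\mathbf r(t)|\le a)$ with $a=0.3$. The mean relaxation time is $\bar\tau=\int_0^\infty Q\,dt$. The relaxation time of an individual particle is its persistence time $t_p$, the first time that $|\Delta\mathbf r|$ exceeds $a$. Clearly ${\rm Prob}(t_p>t)\le Q(t)$.

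*b. Diffusivities.* We set $\mathcal D_t=|\Delta\mathbf r(t)|^2/6t$ and $D_\infty=\lim_{t\to\infty}\langle\mathcal D_t\rangle$. The limit exists by reversibility [18]. The distribution of $\mathcal D_t$ is always defined. If the orientationally averaged van Hove function has the form (1), then $\mathcal D_t$ is distributed as $D\chi_3^2/3$, with $D$ drawn from $p(D,t)$ and $\chi_3^2$ an independent chi-squared variable. We treat both distributions.

*c. SE violation parameter.* We use

$$\Theta=2D_\infty\bar\tau/a^2,\tag{8}$$

which equals one for simple diffusion.

*d. Cage exponent.* Take a particle at $x$ and a finite nonempty set $Y$ of fixed particles in $\mathbb R^3$, all of arbitrary species. Let $H(x,Y)$ be the infimum, over paths $y(\cdot)$ from $x$ to infinity, of the supremum of $R(y,Y)$ along the path. Here $R(y,Y)$ includes the pairs within $Y$. Define

$$\Gamma=\sup_{x,Y}\frac{H(x,Y)}{R(x,Y)},\qquad \mu=\frac1{\Gamma-1}.\tag{9}$$

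The quotient is scale invariant, and $\mu$ depends only on the ratios of the $A_{\alpha\beta}$.

To see that $\mu>0$, scale so that $R(x,Y)=1$. All distances are then at least $d_0=(\min A_{\alpha\beta})^{1/12}$. Follow a ray from $x$, going around spheres of radius $d_0/3$ centred on the points of $Y$. Along this path $R\le C$, because $r^{-12}$ is summable over a $d_0$-separated set.

For an upper bound, take a single species with $A=1$. Put $x$ at the centre of an icosahedron $Y$ of unit circumradius. Then

$$R(Y)=30(2-2/\sqrt5)^{-6}+30(2+2/\sqrt5)^{-6}+6\cdot4^{-6}<16.5,$$

and $R(x,Y)=R(Y)+12$. Every escape path crosses a face, whose circumradius satisfies $r_f^2=(2-2/\sqrt5)/3$.

In a complex coordinate $w$ on the face, the product of the distances to the three vertices is $|w^3-r_f^3|$. Its maximum lies on an edge, where it equals $r_f^3(\frac34-v^2)(\frac94+v^2)^{1/2}\le\frac98r_f^3$, with $r_fv$ the distance from the midpoint. By the arithmetic-geometric mean inequality, these vertices contribute at least $3(\frac98r_f^3)^{-4}>747$. Thus $\Gamma>763.5/28.5>26$, and

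$$0<\mu<0.04 .$$

*e. Local energies.* Let $x\in\mathbb R^3$ be the tagged position, and $\xi$ the periodically repeated configuration of the other particles with their labels. Let $V(x)$ be the potential they exert on the tagged particle. We write $\langle\cdot\rangle'$ for the Gibbs average with the tagged particle removed, and $B(x,r)$ for a ball. With a large constant $\lambda_0$, define

$$\Lambda=R\big(x,\xi\cap B(x,11)\big),\qquad \lambda_z=\lambda_0+R\big(\xi\cap B(z,10)\big)\quad(z\in\mathbb Z^3).$$

Summing Eq. (5) over the particles that can occupy these balls gives

$$\langle e^{\beta(1-\delta)\Lambda}\rangle\le C_\delta,\qquad\langle e^{\beta\lambda_z/2}\rangle'\le C.\tag{10}$$

*f. Dirichlet forms.* The unwrapped dynamics has a semigroup $P_t$ that is symmetric for the measure

$$d\mathsf m=e^{-\beta V(x)}dx\,d{\rm Prob}'(\xi)\big/\langle e^{-\beta V}\rangle'.$$

Its $x$-marginal is Lebesgue measure. By the proof of Lemma 1, the denominator lies between $1/C$ and $C$.

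The Dirichlet form is $\mathcal E(g)=\sum_iD_i\int|\nabla_ig|^2d\mathsf m$. We also write $\mathcal E_1=\int|\nabla_xg|^2d\mathsf m$ and $\mathcal E_{\rm all}=\sum_i\int|\nabla_ig|^2d\mathsf m$. Then $\mathcal E\ge D_0\mathcal E_1$ and $\mathcal E\ge\kappa D_0\mathcal E_{\rm all}$. For $s\ge0$ the spectral theorem gives

$$\int_0^\infty e^{-st}(u,P_tu)\,dt=\sup_g\frac{(u,g)^2}{s\|g\|^2+\mathcal E(g)},\tag{11}$$

where products are in $L^2(\mathsf m)$ and $g$ is smooth with compact support.

The Lyons-Zheng decomposition [19] writes the increment of a Lipschitz observable as half the difference of a forward and a backward martingale. It gives $\langle\mathcal D_t\rangle\le D_0$. With Doob's inequality it also gives, for $f$ defined on the periodic system,

$$\Big\langle\sup_{t'\le t}|f(t')-f(0)|^2\Big\rangle\le Ct\sum_iD_i\langle|\nabla_if|^2\rangle.\tag{12}$$

*g. Thermodynamic limit.* This means any weak limit point, as $N\to\infty$, of the law of $\Delta\mathbf r(\cdot)$. Limit points exist because the two martingales for $\Delta\mathbf r$ are Brownian motions. We do not assume that the equilibrium phase is unique.

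## IV. DISTRIBUTION OF DIFFUSIVITY

### A. Reduction to a resistor network

Fix $\xi$ and a smooth function $g(x)$ of compact support. Put

$$I=\int e^{-\beta V}|\nabla g|^2dx,\qquad I_z=\int_{B(z,6)}e^{-\beta V}|\nabla g|^2dx .$$

Then $\sum_zI_z\le CI$ and $\langle I\rangle'\le C\mathcal E_1$.

For $\lambda\ge\lambda_0$, surround each particle of $\xi$ by a closed ball of radius $h=\lambda^{-0.08}$. Call a point *$\lambda$-free* if it is neither contained in nor enclosed by a connected union of such balls centred within unit distance of it. A free point remains free when $\lambda$ increases.

**Lemma 2.** *Let $\lambda\ge\lambda_z$. Every path of diameter at least 1 in $B(z,4)$ contains a $\lambda$-free point. Any two $\lambda$-free points of $B(z,4)$ are joined by a path in $B(z,5)$ on which $V\le C\lambda^{0.98}$.*

*Proof.* Consider the balls centred in $B(z,10)$. A connected cluster of $k$ balls costs at least $(k-1)h^{-12}/C$ of repulsive energy. Its diameter is therefore at most $2hk\le C\lambda^{-0.04}<1/2$.

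Call a cluster together with its cavities an *island*. Islands are nested or disjoint, and a point of $B(z,5)$ is free exactly when it lies in no island. A path of diameter 1 cannot be covered by the disjoint maximal islands. This proves the first claim.

The boundary of an island is connected, by unicoherence of $\mathbb R^3$. It is semialgebraic, hence also path connected. Join the two free points by a segment, and go around each maximal island along its boundary. This path stays at distance at least $h$ from all particles.

A cube of side $h$ containing $k$ particles costs at least $k(k-1)h^{-12}/C$, so $k\le C\lambda^{0.02}$. Summing $r^{-12}$ over such cubes gives $V\le C\lambda^{0.02}h^{-12}=C\lambda^{0.98}$ on the path. ∎

Let $[g]_y$ be the mean of $g$ over $B(y,\lambda^{-2})$. Suppose $\lambda\ge\lambda_z$, and $y,y'$ are joined by a path in $B(z,5)$ on which $V\le V_*\le C\lambda$. Then

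$$|[g]_y-[g]_{y'}|^2\le C\lambda^8e^{\beta V_*}I_z.\tag{13}$$

Indeed, by Eqs. (3) and (4), the path stays at distance $\lambda^{-1/12}/C$ from all particles, and near it $|\nabla V|\le C\lambda^{1/5+13/12}$. So $V$ varies by $O(1)$ over distances of order $\lambda^{-2}$. Connect $y$ to $y'$ by a chain of at most $C\lambda^6$ balls of this size, with bounded overlap. By the Poincaré inequality, each squared step is at most $C\lambda^2\int_{\rm ball}|\nabla g|^2$. The Cauchy-Schwarz inequality then gives Eq. (13).

For each $z$, choose a $\lambda_z$-free point in $B(z,1)$. Let $g_z$ be the mean of $g$ over the ball of radius $\lambda_z^{-2}$ around it. Shrinking this radius to $\lambda^{-2}$ changes the mean by an amount whose square is at most $e^{C\lambda^{0.98}}I_z$, again by the Poincaré inequality.

For a lattice edge $e=zz'$, apply Lemma 2 and Eq. (13) with $\lambda=\max(\lambda_z,\lambda_{z'})$. This gives

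$$|g_z-g_{z'}|^2\le K_eI_z,\qquad K_e=K_zK_{z'},\qquad K_z=\exp(C\lambda_z^{0.98}).\tag{14}$$

Since $0.98<1$, Eq. (10) shows that *all* moments of the resistances $K_e$ are bounded.

Let $J^z$ be the gradient of the Green function of $\mathbb Z^3$ with pole $z$. It satisfies $|J_e^z|\le C(1+|e-z|)^{-2}$ [20], and $g_z=\sum_eJ^z_e\nabla_eg$. For any weights $w_z$, the Cauchy-Schwarz inequality gives the Thomson bound

$$\Big|\sum_zw_zg_z\Big|^2\le CI\sum_eK_e\Big(\sum_zw_zJ_e^z\Big)^2.\tag{15}$$

It remains to connect the tagged particle to the network. Call the unit cube centred at $z$ the cell of $z$.

**Lemma 3.** *Let $j\ge1$ and $\lambda=\lambda_0+2j$. Let $X$ be a set of positions in the cell of $z$. Then*

$$\int_X|g-g_z|^2e^{-\beta V}dx\le e^{\beta\Delta+o(j)}I_z\tag{16}$$

*holds with $\Delta=j/\mu$ if $\Lambda\le j$ on $X$. It holds with $\Delta=0$ if $\Lambda\le2j$ on $X$ and every point of $X$ is $\lambda$-free.*

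*Proof.* In the first case let $Y=\xi\cap B(x,11)$. By Eq. (9), there is a path from $x$ to infinity with $R(y,Y)\le\Gamma\Lambda+1$. Stop it at unit distance from $x$. By Eqs. (3) and (4), on this path

$$V(y)-V(x)\le(\Gamma-1)j+o(j)=j/\mu+o(j).$$

By Lemma 2 the path meets a free point, from which we continue to the point chosen for $z$. In the second case only this continuation is needed.

Since $V(x)\ge-Cj^{1/5}$, Eq. (13) gives in both cases

$$e^{-\beta V(x)}|[g]_x-g_z|^2\le e^{\beta\Delta+o(j)}I_z .$$

Also, $V$ varies by $O(1)$ on $B(x,\lambda^{-2})$. Integrating $\nabla g$ along radii therefore gives $\int_X|g(x)-[g]_x|^2e^{-\beta V}dx\le CI_z$. The two bounds imply Eq. (16). ∎

### B. Existence of a limiting distribution

**Lemma 4.** *At every finite $N$, and in every thermodynamic limit, $\mathcal D_t$ converges in distribution to a variable $\mathcal D_\infty$ as $t\to\infty$.*

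*Proof.* We use the martingale approximation of Kipnis and Varadhan [18], one Cartesian component at a time. Let $\mathcal L$ be the generator and $F=-\beta D_0\partial_xV$ the drift of the tagged particle. Integration by parts gives $\langle Ff\rangle=-D_0\langle\partial_xf\rangle$. The spectral measure of $F$ for $-\mathcal L$ therefore has the form $y\,\sigma(dy)$, where $\sigma$ has mass at most $D_0$ on $(0,\infty)$.

With $\chi_s=(s-\mathcal L)^{-1}F$, the process

$$M^s_t=\Delta x(t)+\chi_s(t)-\chi_s(0)-s\int_0^t\chi_s\,dt'$$

is a martingale with stationary increments. The spectral theorem gives

$$\frac{\langle(\Delta x-M_t^s)^2\rangle}{t}\le\frac{2D_0}{st}+4\int\frac{s^2\min(1,yt)}{(s+y)^2}\,\sigma(dy).\tag{17}$$

For a thermodynamic limit, pass to a subsequence along which $\sigma$ converges vaguely on $(0,\infty)$, and the joint laws of $\Delta\mathbf r,M^1,M^{1/2},\dots$ at integer times converge. The uniform second-moment bounds preserve the martingale property. Equation (17) is preserved because its integrand vanishes at $y=0$ and $y=\infty$.

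For a martingale with stationary square-integrable increments, $M_n/\sqrt n$ converges in distribution to a mixture of Gaussians. Ergodicity is not required [21]. The right side of Eq. (17) vanishes when $t\to\infty$ and then $s\to0$. The laws of $\Delta\mathbf r(t)/\sqrt t$ therefore form a Cauchy family and converge. ∎

### C. Weight of small diffusivities

**Lemma 5.** *There is a $D_*>0$, independent of $N$, $c$ and $\kappa$, such that*

$$\langle1/\mathcal D_\infty\rangle\le1/D_*.\tag{18}$$

*Consequently $D_*\le D_\infty\le D_0$.*

*Proof.* For $\ell\ge1$, let $u$ be the indicator that $\Lambda\le j$ and that $x$ lies in a cell with $|z|\le3\ell$. Put $w_z=\int_{{\rm cell}\ z}ue^{-\beta V}dx$. Then $w_z\le K_z$ by Eq. (4). Lemma 3 gives

$$\Big|\int uge^{-\beta V}dx-\sum_zw_zg_z\Big|^2\le C_j\ell^3I .$$

By the moment bounds on $K_z$, the sum over edges in Eq. (15) has mean at most $C\sum_e\ell^6(\ell+|e|)^{-4}\le C\ell^5$. Applying the Cauchy-Schwarz inequality in $\xi$, and then Eq. (11), we obtain

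$$\int_0^\infty(u,P_tu)\,dt\le C\ell^5+C_j\ell^3 ,$$

where the first constant does not depend on $j$.

On the other hand, restricting to starting points $|x|<\ell$ and using Eq. (10) gives

$$(u,P_tu)\ge\ell^3\big[{\rm Prob}(|\Delta\mathbf r(t)|<\ell)-Ce^{-\beta j/2}\big]_+ .$$

The resulting inequality passes to thermodynamic limits by Fatou's lemma. Substitute $t=\ell^2v$, let $\ell\to\infty$, and then let $j\to\infty$. This yields

$$\int_0^\infty{\rm Prob}(6v\mathcal D_\infty<1)\,dv\le C,$$

which is Eq. (18). Finally, $D_\infty\ge\langle\mathcal D_\infty\rangle\ge D_*$ by Fatou's lemma and Jensen's inequality. ∎

## V. DISTRIBUTION OF RELAXATION TIME

### A. Upper bound

Let $u$ now be the indicator that $x$ lies in the cell of the origin. The function

$$q(t)=(u,P_tu)=\Big\langle\prod_{k=1}^3(1-|\Delta r_k(t)|)_+\Big\rangle$$

is decreasing, and $q\ge(1-a)^3Q$. Divide the support of $u$ into the sets $F_j=\{j-1\le\Lambda<j\}$. By Eq. (10), $\mathsf m(F_j)\le e^{-\beta j+o(j)}$. We bound $\int_{F_j}|g|\,d\mathsf m$ in three ways.

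*No motion.* The Cauchy-Schwarz inequality gives the bound $e^{-\beta j/2+o(j)}\|g\|$.

*Only the tagged particle moves.* Let $\nu\le e^{o(j)}\mathsf m$ be a measure of mass at most $e^{-\beta j+o(j)}$. Suppose it is supported on states in the cell of the origin that satisfy one case of Lemma 3. Then

$$\int|g|\,d\nu\le e^{-\beta j/2+\beta\Delta/2+o(j)}\,\mathcal E_1(g)^{1/2}.\tag{19}$$

For the part $g-g_0$, this follows from Eq. (16) and the Cauchy-Schwarz inequality.

For the part $g_0$, Eq. (15) gives $g_0^2\le CIK_\infty$, where $K_\infty=\sum_eK_e(J_e^0)^2$. All moments of $K_\infty$ are bounded, since $\sum_e(1+|e|)^{-4}<\infty$. Moreover $d\nu\le e^{o(j)}dx\,d{\rm Prob}'$, because $V\ge-Cj^{1/5}$. Hence $\int I\,d\nu\le e^{o(j)}\mathcal E_1$. Hölder's inequality with an arbitrarily high moment gives $\int K_\infty d\nu\le e^{-\beta j+o(j)}$. One more use of the Cauchy-Schwarz inequality proves Eq. (19).

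In particular, Eq. (19) holds for $\nu=\mathsf m|_{F_j}$ with $\Delta=j/\mu$.

*The cage expands.* Take $j$ large, since bounded $j$ is already covered by Eq. (19). For $0\le v\le1$, let $\Phi_v$ keep $x$ fixed and move every other particle radially, from distance $r$ to $r+vk(r)$, where

$$k(r)=\min\{(j^{0.01}-1)r,\ j^{-0.02}(1-r)_+\}.$$

This map is invertible and acts only within unit distance of $x$. All singular values of the one-particle map are at least $1-j^{-0.02}$, so no distance shrinks by more than this factor.

On $F_j$ at most $Cj^{1/5}$ particles are involved. By Eq. (3), the energy rises by at most $o(j)$. The Jacobian is at least $e^{-o(j)}$. The image $\nu_v$ of $\mathsf m|_{F_j}$ therefore satisfies $\nu_v\le e^{o(j)}\mathsf m$. Integrating $\nabla g$ along the motion gives

$$\int_{F_j}|g-g\circ\Phi_1|\,d\mathsf m\le e^{-\beta j/2+o(j)}\,\mathcal E_{\rm all}(g)^{1/2}.$$

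After the motion $\Lambda\le2j$. The particles now within $j^{-0.02}/2$ of $x$ have undergone a pure dilation. They are at least $j^{0.01-1/12}/C>2h$ from each other and from $x$. Islands have diameter at most $Cj^{-0.04}$, so an island containing $x$ could involve only these particles, which is impossible. Thus $x$ is free, and Eq. (19) applies to $\nu_1$ with $\Delta=0$.

Combining the three bounds, we find

$$|(u,g)|\le\big[s\|g\|^2+\mathcal E(g)\big]^{1/2}\sum_{j\ge1}e^{-\beta j/2+o(j)}\min\Big(e^{\beta j/\mu},\frac1{s+\kappa}\Big)^{1/2}.$$

For $0<\epsilon<\mu$, use $\min(A,B)\le A^{\mu-\epsilon}B^{1-\mu+\epsilon}$. The series then converges, and Eq. (11) gives

$$\int_0^\infty e^{-st}q(t)\,dt\le C_\epsilon(s+\kappa)^{-(1-\mu+\epsilon)}.\tag{20}$$

Since $q$ decreases, the choices $s=1/t$ and $s=0$ give, respectively,

$$Q(t)\le C_\epsilon t^{-\mu+\epsilon},\qquad\bar\tau\le C_\epsilon\kappa^{-(1-\mu+\epsilon)}.\tag{21}$$

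### B. Lower bound

Fix a small $\delta>0$. Choose a cage $Y^*=(y_1^*,\dots,y_n^*)$ and a point $x^*$ with $R(x^*,Y^*)=1$ and $H(x^*,Y^*)>\Gamma-\delta$. Let $\Omega$ be the connected component of $\{y:R(y,Y^*)<\Gamma-\delta\}$ that contains $x^*$.

The set $\Omega$ is bounded, since otherwise it would contain an escape path below $H$. Every escape from $\Omega$ reaches the level $\Gamma-\delta$. By Eq. (9), it follows that $R(y,Y^*)\ge(\Gamma-\delta)/\Gamma\ge1-\delta$ throughout $\Omega$.

Define $\psi(y)=\min\{1,[\Gamma-\delta-R(y,Y^*)]/\delta\}$ on $\Omega$, and $\psi=0$ elsewhere. Its gradient vanishes unless $R\ge\Gamma-2\delta$. Choose a tolerance $\vartheta>0$ so small that:

- the balls $B(y_i^*,2\vartheta)$ are disjoint;
- moving the cage particles within these balls changes $R(y,\cdot)$ by at most $\delta$, for all $y\in\Omega$;
- for $y\in B(x^*,\vartheta)$ we have $\psi=1$, and $R\le1+\delta$ after such moves.

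Let $\zeta$ be a Lipschitz function with values in $[0,1]$, equal to 1 on $B(0,\vartheta)$ and to 0 outside $B(0,2\vartheta)$.

Now shrink the cage by the factor $b=E^{-1/12}$, with $E$ large. For a site $z$ of a grid of spacing of order one in the box, and an ordered list of $n$ pins of the required species, set

$$f=\psi\Big(\frac{x-z}b\Big)\prod_{i=1}^n\zeta\Big(\frac{y_i-z}b-y_i^*\Big).$$

Consider the event that the tagged particle has the required species, that all $n+1$ particles start within $b\vartheta$ of their ideal positions, and that no other particle lies in $B(z,2r_0)$. On this event $f(0)=1$. The events for different sites and lists are disjoint. There are of order $L^3$ sites and, on average, of order $(cN)^n$ lists. By Lemma 1, their total probability satisfies

$$P_{\rm cage}\ge C_\delta^{-1}\,b^{3n+3}e^{-\beta(1+3\delta)E}.\tag{22}$$

While $f>0$, the tagged particle stays in a region of diameter less than $a$. We bound the probability that $f$ drops from 1 to 0 before time $t$ by Eqs. (12) and (5), and sum over sites and lists. The result is

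$$P_{\rm esc}\le C_\delta\,t\,b^{3n+1}\Big[e^{-\beta(1-\delta)(\Gamma-3\delta)E}+\kappa\,e^{-\beta(1-\delta)(1-2\delta)E}\Big].\tag{23}$$

The first term comes from the motion of the tagged particle and the second from that of the pins. Equation (5) already accounts for any help from the surrounding liquid. Therefore

$$P_{\rm esc}/P_{\rm cage}\le C_\delta\,t\,E^{1/6}e^{C\delta E}\big(e^{-\beta E/\mu}+\kappa\big),$$

where the constant in the exponent does not depend on $\delta$.

Set $\beta E=\mu(1+\epsilon)\ln t$, and take $\delta$ small compared with $\epsilon$. If $\kappa\le t^{-1-\epsilon}$, the ratio tends to zero as $t\to\infty$. Since $\mu<1$, Eq. (22) then gives

$${\rm Prob}(t_p>t)\ge t^{-\mu-\epsilon}\qquad\text{for }t_0\le t\le\kappa^{-1/(1+\epsilon)}.\tag{24}$$

For frozen pins, this bound also holds for Newtonian dynamics with canonical initial conditions. One replaces Eq. (12) by $\langle\sup|f(t')-f(0)|\rangle\le t\langle|\mathbf v\cdot\nabla_xf|\rangle$, where $\mathbf v$ is the Maxwellian velocity of the tagged particle.

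## VI. RESULTS

**Theorem.** *Fix any temperature $T>0$, density $\rho>0$ and pinning fraction $0<c\le1$. Let $\mu$ be given by Eq. (9), and let $\epsilon>0$. In statements 1, 3 and 4, all constants are independent of $N\ge N_0$.*

1. ***Relaxation times.*** *For frozen pins and $t\ge t_0$,*
$$t^{-\mu-\epsilon}\le{\rm Prob}(t_p>t)\le Q(t)\le t^{-\mu+\epsilon}.$$

2. ***Bimodality.*** *For frozen pins, at any finite $N\ge N_0$ or in any thermodynamic limit, there is a $D_1\in(0,D_0)$ such that, for all sufficiently large $t$, the mean probability density of $\mathcal D_t$ is*
   - *$t^{1-\mu+o(1)}$ on $[0,a^2/6t]$,*
   - *less than $1/(100D_0)$ on $(a^2/6t,D_1]$,*
   - *greater than $1/(8D_0)$ on $(D_1,4D_0]$.*

   *The distribution thus has at least two peaks. So does $p(D,t)$, whenever Eq. (1) holds. In the bulk liquid, the density on the first interval tends to zero.*

3. ***SE violation.*** *In the bulk $\Theta\le C$, and for frozen pins $\Theta=\infty$. For $0<\kappa\le\kappa_0$,*
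$$\kappa^{-(1-\mu)+\epsilon}\le\Theta\le\kappa^{-(1-\mu)-\epsilon}.$$

4. ***Slow and fast particles.*** *Fix any $\varphi\in(0,1)$. Call the fraction $\varphi$ of unpinned particles with the longest persistence times slow, and the others fast. For each group, multiply its long-time diffusivity by its mean persistence time. As $\kappa\to0$, this product stays bounded for the fast group and grows as $\kappa^{-(1-\mu)+o(1)}$ for the slow group.*

*Proof.* Statement 1 combines Eqs. (21) and (24).

For statement 2, the first interval has weight exactly $Q(t)$, so its mean density is $6tQ(t)/a^2$. The bounds on $Q$ pass to thermodynamic limits: the lower one concerns a closed event, and the upper one goes through $q$, the mean of a bounded continuous function. In the bulk, $q$ is decreasing and integrable, so $tQ(t)\to0$.

Equation (18) implies ${\rm Prob}(\mathcal D_\infty\le y)/y\to0$ as $y\to0$. We can therefore choose $D_1<D_0$ such that ${\rm Prob}(\mathcal D_t\le D_1)<D_1/(400D_0)$ for all large $t$. Markov's inequality gives ${\rm Prob}(\mathcal D_t\le4D_0)\ge3/4$. These two facts give the other two densities.

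Now suppose Eq. (1) holds. Since ${\rm Prob}(\chi_3^2\le3)>1/2$, the weight of $p$ on $[0,D_1]$ is at most twice that of $\mathcal D_t$. Its mean is also at most $D_0$. The dip and the fast peak are therefore retained. Let $h_t$ be the largest mean density of $p$ on an interval $[0,y]$ with $y\ge1/t$. Integration by parts gives

$$Q(t)\le C\int p(D,t)\min\{1,(Dt)^{-3/2}\}\,dD\le Ch_t/t .$$

Hence $h_t\ge t^{1-\mu-o(1)}$. The interval on which this density is reached has length at most $1/h_t$, which tends to zero. This is the slow peak.

For statement 3, Lemma 5 bounds $D_\infty$ on both sides. Equation (21) gives the upper bound on $\bar\tau$, including the bulk case $\kappa=1$. For the lower bound, use $\bar\tau\ge\langle t_p\rangle\ge t\,{\rm Prob}(t_p>t)$ with Eq. (24) at $t=\kappa^{-1/(1+\epsilon)}$, and rename $\epsilon$. For $\kappa=0$, let $t\to\infty$.

For statement 4, Eq. (21) bounds the dividing persistence time uniformly in $\kappa$. The diffusivity of the fast group is at most $D_0/(1-\varphi)$, so its product is bounded. The mean persistence time of the slow group lies between $\langle t_p\rangle$ and $\bar\tau/\varphi$, and both equal $\kappa^{-(1-\mu)+o(1)}$. By Eq. (18), ${\rm Prob}(\mathcal D_\infty\le\varphi D_*/2)\le\varphi/2$. The long-time diffusivity of the slow group therefore lies between $\varphi D_*/4$ and $D_0/\varphi$. ∎

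The weight of the slow peak does tend to zero, as anticipated in Refs. [5,7]. Its width shrinks much faster, however, so with pinning the peak grows taller and remains separated from the main one.

The same exponent holds at $c=1$, where only the tagged particle moves. The divergence of $\Theta$ therefore requires no clusters of slowly moving unpinned particles.

The constants in Eqs. (18) and (21) do not depend on $c$. At fixed $T>0$, pinning can thus neither drive $D_\infty$ to zero nor make the $1/e$ time of $Q$ diverge. This agrees with the rounding of the localization transition observed for soft particles [22]. It leaves open a transition in collective quantities [10].

## VII. CONCLUSIONS

For the pinned Kob-Andersen liquid we have (a) proved that the distribution of diffusivity is bimodal at all sufficiently long times, also in the thermodynamic limit; (b) determined the tail exponent of the distribution of relaxation times, with no assumed functional form and no division into slow and fast particles; and (c) obtained the exact exponent with which the SE parameter diverges as the pins are frozen, and shown that slow particles carry the divergence.

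These results concern long times and the *mean* relaxation time, averaged over pin configurations. They do not give the fractional SE exponent that Refs. [5,7] extract from the $1/e$ time as the temperature varies. Nor do they address the transient bimodality and the role of fast particles in the unpinned liquid. The upper bounds are proved for Brownian dynamics only. We have not estimated $t_0$. A cage of $n$ pins carries a factor $c^n$, so the tail should be easiest to observe at high pinning fractions.

It would be interesting to solve the geometric problem (9) and obtain the numerical value of $\mu$. A measured long-time exponent that does not change with temperature would distinguish this mechanism from a trap model with a fixed distribution of barriers.
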